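\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{lem}{Lemma}
\newtheorem*{pro}{Proposition}
\newtheorem*{teo}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand\al{\alpha}
\newcommand\De{\Delta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\dd{\partial}
\newcommand\HH{\mathcal H}
\newcommand\PP{\mathsf P}
\newcommand\Kt{\widetilde K}
\newcommand\Tt{\widetilde T}
\newcommand\lcd{,\ldots,}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\gauss[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\tau}}

\begin{document}

\title{Supersymmetric Macdonald hierarchy\\ in collective variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find closed formulas, in terms of the even and odd power sums, for a
complete set of commuting Hamiltonians of the supersymmetric Ruijsenaars
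model with infinitely many particles. Their joint eigenvectors are the
Macdonald functions in superspace. The Hamiltonians form two families,
whose eigenvalues record respectively the uncircled and the circled rows
of a superpartition. Every Hamiltonian is a linear combination of products
$RR^\ast$ where $R$ is an explicit creation operator. In the Jack limit we
obtain the commuting hierarchy of the supersymmetric Calogero--Sutherland
model. There the second family is given by ordered minors of a Lax matrix.
\end{abstract}

%=====================================================================
\section{Introduction}

\subsection{Supersymmetric Ruijsenaars model}
\label{model}

In the supersymmetric Calogero--Sutherland model \cite{SS,DLM1} each of the
$N$ particles has an anticommuting variable $\theta_i$ besides its
coordinate $x_i$. The difference version of this model was constructed in
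\cite{BDLM,BDM}. It depends on two parameters $q$ and $t$. A wave function
is a polynomial in the $x_i$ and $\theta_i$ which is invariant under
simultaneous permutations of the two sets of variables. If its degree in
the $\theta_i$ is $m$, then it is determined by its coefficient at
$\theta_1\cdots\theta_m$. This coefficient is antisymmetric in the
\emph{fermionic} coordinates $x_1\lcd x_m$ and symmetric in the
\emph{bosonic} coordinates $x_{m+1}\lcd x_N$.

Let $s_i$ exchange $x_i$ with $x_{i+1}$. Put
\begin{equation}
\label{hecke}
T_i=t+\frac{t\,x_i-x_{i+1}}{x_i-x_{i+1}}\,(s_i-1)\,,
\qquad
(\om f)(x_1\lcd x_N)=f(q\,x_N,x_1\lcd x_{N-1})\,.
\end{equation}
The \emph{Cherednik operators} are
\begin{equation}
\label{cher}
Y_i=t^{\,i-N}\,T_i\cdots T_{N-1}\,\om\,T_1^{-1}\cdots T_{i-1}^{-1}
\quad\text{for}\quad i=1\lcd N.
\end{equation}
For any finite list of variables $z=(z_1,z_2,\ldots)$ write
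$$
\De(z)=\prod_{i<j}(z_i-z_j)\,,\qquad
\De_t(z)=\prod_{i<j}(t\,z_i-z_j)\,,\qquad
E(z)=\De_t(z)/\De(z)\,.
$$
After the above coefficient has been multiplied by $E(x_1\lcd x_m)$, the
commuting Hamiltonians of the model act on it as the coefficients of
\begin{equation}
\label{two}
\prod_{j=m+1}^N(Y_j-u)
\qquad\text{and}\qquad
\prod_{i=1}^m\,(1+v\,Y_i)\,.
\end{equation}
Their joint eigenfunctions are the \emph{Macdonald polynomials in
superspace} \cite{BDLM}. These polynomials have limits as $N\to\infty$.
The problem solved in this article is to write down all the Hamiltonians
in that limit.

\subsection{Collective variables}

For $N=\infty$ the wave functions are polynomials in the even and odd
power sums
$$
p_n=\sum_i x_i^n\quad(n\ge1)
\qquad\text{and}\qquad
\pi_n=\sum_i\theta_i\,x_i^n\quad(n\ge0)\,.
$$
The Hamiltonians must therefore be differential operators in these
variables. They turn out to be simple when expressed through the commuting
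operators
\begin{equation}
\label{bn}
b_n=p_n-\sum_{k=0}^\infty\,\pi_{k+n}\,\frac{\dd}{\dd\pi_k}\,,
\end{equation}
which multiply a wave function by the power sums of the bosonic
coordinates alone. Throughout the article $\tau=t^{-1}$. Consider the
series
\begin{equation}
\label{series}
g(w)=\exp\Bigl(\,\sum_{n=1}^\infty\frac{1-\tau^n}{n}\,b_n\,w^n\Bigr)
=\sum_{n=0}^\infty g_n\,w^n,
\qquad
\pi(w)=\sum_{n=0}^\infty\pi_n\,w^n.
\end{equation}
Let $R_n$ be the coefficient at $w^n$ in $g(w)\,\pi(w)$. Then the first
members of our two families are
$$
B^{(1)}=\frac1{1-\tau}\,\sum_{n=1}^\infty t^n\,g_n\,g_n^\ast
\qquad\text{and}\qquad
F^{(1)}=\sum_{n=0}^\infty t^n\,R_n\,R_n^\ast
$$
where the star denotes the adjoint operator. The higher members have the
same shape. In the first family the $g_n$ get replaced by Hall--Littlewood
functions of the $b_n$. In the second family the $R_n$ get replaced by the
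coefficients of $g(w_1)\cdots g(w_r)\,\pi(w_1)\cdots\pi(w_r)$. The precise
statement is the theorem in Subsection~\ref{main}.

\subsection{Earlier results}

In the absence of fermions the problem was solved by Nazarov and Sklyanin,
in \cite{NS1} for the Jack functions and in \cite{NS2} for the Macdonald
functions. The case $m=0$ of our theorem is the result of \cite{NS2} with
$q$ and $t$ inverted, and the case $m=0$ of our corollary is the result of
\cite{NS1}. We use their technique of identifying an operator by its
action on the reproducing kernel.

In the presence of fermions, as far as we know, only the Hamiltonians of
the lowest orders have been written in closed form in the collective
variables. See the work of Galakhov, Morozov and Tselousov \cite{GMT} and
the survey \cite{ABDLM}, and see \cite{KOS} for a geometric setting.
Higher operators have been described in other ways. For finite $N$, Concha
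and Lapointe \cite{CL} wrote them as difference operators with rational
coefficients. Limits of Cherednik operators on partially symmetric
functions were constructed in \cite{IW,BW}. For models with internal
degrees of freedom, commuting operators are obtained from products of Lax
operators in \cite{KMS} and in the recent work of Mickler \cite{Mi}. These
descriptions leave a limit to be taken or a product of non-commuting
operators to be expanded. Our formulas are explicit in every order and for
every number of fermions.

The fermions bring one real obstacle. For $m=0$ the coefficients of the
difference operators do not depend on $q$, and neither does their symbol
relative to the kernel. For $m>0$ a variable which is being shifted by $q$
has to be moved across the fermionic variables, and this produces factors
depending on $q$. Our proposition in Subsection~\ref{crossing} evaluates
such a crossing in closed form.

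\subsection{Plan of the article}

Section~\ref{sym} introduces the Macdonald functions in superspace and
their reproducing kernel. It then states the theorem, derives its Jack
limit, and reduces the theorem to two identities in finitely many
variables. Section~\ref{ident} proves these identities. References such as
[III.2.1] are to chapters and formulas of the book \cite{M}.

%=====================================================================
\section{Symmetric functions in superspace}
\label{sym}

\subsection{Monomial functions}
\label{monom}

Our ground field is $\mathbb Q(q,t)$. For $N\ge m$ let $\HH_{m,N}$ be the
space of polynomials which are antisymmetric in $x_1\lcd x_m$ and
symmetric in $x_{m+1}\lcd x_N$. Let $\HH_m$ be the graded inverse limit of
these spaces under the substitutions $x_N=0$. We abbreviate
$(x_{m+1},x_{m+2},\ldots)$ to $x_{>m}$.

A sequence of integers $a=(a_1>\ldots>a_m\ge0)$ will be called
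\emph{strict} of length $m$. Put $|a|=a_1+\ldots+a_m$ and
$$
A_a(z_1\lcd z_m)=\det\bigl[\,z_i^{\,a_j}\bigr]_{i,j=1}^m\,.
$$
A \emph{superpartition} of fermionic degree $m$ is a pair $\La=(a\,;\la)$
where $a$ is strict of length $m$ and $\la$ is a partition. Let $M_\la$ be
the usual monomial symmetric function. A basis of $\HH_m$ is formed by
$$
M_\La=A_a(x_1\lcd x_m)\,M_\la(x_{>m})\,.
$$

Arrange the terms of $a$ and of $\la$ together into a weakly decreasing
sequence $\nu=(\nu_1,\nu_2,\ldots)$ continued by zeros. For each
$j=1\lcd m$ the least index $i$ with $\nu_i=a_j$ is called a \emph{circled
row}. Let $S$ be the set of the $m$ circled rows, and let $\nu^{\,\circ}$
be the partition obtained from $\nu$ by adding $1$ in these rows. Put
\begin{equation}
\label{xi}
\xi_i=q^{\,\nu_i}\,t^{\,1-i}\quad\text{for}\quad i=1,2,\ldots\,.
\end{equation}

Take two superpartitions with the same $m$ and the same degree
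$|a|+|\la|$. In the \emph{dominance order} $\La'\le\La$ means that
$\nu'\le\nu$ and $\nu'^{\,\circ}\le\nu^{\,\circ}$ in the dominance order
of partitions. We also need the \emph{total order} which compares $\nu'$
with $\nu$ lexicographically, and in the case of a tie compares $a'$ with
$a$ lexicographically. It refines the dominance order. Indeed, let
$\nu'=\nu$ and $\nu'^{\,\circ}\le\nu^{\,\circ}$. Then for each $j$ the
$j$th element of $S'$ is not less than that of $S$, so that $a'_j\le a_j$.

\subsection{Power sums}

Let $\HH$ be the direct sum of all $\HH_m$. An element $f\in\HH_m$ stands
for the symmetric function of the pairs $(x_i,\theta_i)$, of degree $m$ in
the $\theta_i$, whose coefficient at $\theta_1\cdots\theta_m$ is $f$. In
this way $\HH$ becomes the free supercommutative algebra on the generators
$p_1,p_2,\ldots$ and $\pi_0,\pi_1,\ldots\,$. Put
$\pi_a=\pi_{a_1}\cdots\pi_{a_m}$ and $p_\la=p_{\la_1}p_{\la_2}\cdots$. The
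products
$$
\pi_a\,p_\la=A_a(x_1\lcd x_m)\,p_\la(x_1,x_2,\ldots)
$$
make a second basis of $\HH_m$. For $f\in\HH_{m-r}$ the multiplication in
$\HH$ reads
\begin{equation}
\label{laplace}
\pi(w_1)\cdots\pi(w_r)\,f=
\sum_I\,\operatorname{sgn}(I)\,
\det\Bigl[\,\frac1{1-x_iw_j}\,\Bigr]_{i\in I,\ 1\le j\le r}\,
f(x_{I'},x_I,x_{>m})\,.
\end{equation}
Here $I$ runs over the subsets of size $r$ in $\{1\lcd m\}$ and $I'$ is
the complement. The sign is that of the permutation which lists $I$ and
then $I'$, each in increasing order.

Multiplying $A_a(x_1\lcd x_m)$ by $x_1^n+\ldots+x_m^n$ gives the sum of
the $m$ determinants in which one term of $a$ is increased by $n$. Hence
the operator \eqref{bn}, with the left derivatives $\dd/\dd\pi_k$, acts on
$\HH_m$ as multiplication by $p_n(x_{>m})$. For any ordinary symmetric
function $f$ let $f(b)$ be the operator obtained by substituting $b_n$ for
$p_n$. It acts on $\HH_m$ as multiplication by $f(x_{>m})$. In particular,
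$g(w)$ acts on $\HH_m$ as multiplication by
\begin{equation}
\label{gmult}
\prod_{j>m}\,\frac{1-\tau\,x_jw}{1-x_jw}\,.
\end{equation}

\subsection{Macdonald functions}

Define a symmetric bilinear form on $\HH$ by declaring the basis
$\pi_a\,p_\la$ orthogonal, with
\begin{equation}
\label{form}
\langle\,\pi_a\,p_\la\,,\pi_a\,p_\la\rangle=
q^{|a|}\,z_\la\prod_{i=1}^{\ell(\la)}\frac{1-q^{\la_i}}{1-t^{\la_i}}
\end{equation}
where $z_\la$ is as in \cite{M}. Up to a sign depending only on $m$, this
is the form of \cite{BDLM}. The corresponding adjoint operators are
$$
p_n^\ast=n\,\frac{1-q^n}{1-t^n}\,\frac{\dd}{\dd p_n}\,,\qquad
\pi_n^\ast=q^n\frac{\dd}{\dd\pi_n}\,,\qquad
b_n^\ast=p_n^\ast-q^n\sum_{k=0}^\infty\pi_k\,\frac{\dd}{\dd\pi_{k+n}}\,.
$$
By the main theorem of \cite{BDLM} there is a unique orthogonal basis
$\PP_\La$ of $\HH$ such that $\PP_\La-M_\La$ is a linear combination of
the $M_{\La'}$ with $\La'<\La$ in the dominance order. The $\PP_\La$ are
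the \emph{Macdonald functions in superspace}.

The letters $P_\la$ and $Q_\la$ will always denote the ordinary
Hall--Littlewood functions \cite[Ch.\,III]{M} \emph{with the parameter}
$\tau=t^{-1}$. Recall that $Q_\la$ is a scalar multiple of $P_\la$. We
write $(u;t)_k=(1-u)(1-ut)\cdots(1-ut^{k-1})$ and
$[k]!=(t;t)_k/(1-t)^k$.

\subsection{Reproducing kernel}

Take another set of variables $y_1,y_2,\ldots$ and put
\begin{equation}
\label{kernel}
K_m=\det\Bigl[\,\frac1{1-x_i\,y_j/q}\,\Bigr]_{i,j=1}^m\cdot\Pi
\qquad\text{where}\qquad
\Pi=\prod_{i,j=1}^\infty\frac{(t\,x_iy_j;q)_\infty}{(x_iy_j;q)_\infty}\,.
\end{equation}
All expressions of this kind are understood as formal power series. A
subscript $x$ or $y$ on an operator indicates the variables on which it
acts.

\begin{lem}
An operator on $\HH_m$ is determined by its action on $K_m$ in the
variables $x$. For any homogeneous linear map $R:\HH_k\to\HH_m$ we have
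\begin{equation}
\label{adj}
(R^\ast)_x\,K_m=R_y\,K_k\,.
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Binet formula the determinant in \eqref{kernel} equals the
sum of $q^{-|a|}A_a(x_1\lcd x_m)\,A_a(y_1\lcd y_m)$ over all strict $a$.
Together with [VI.2.6] this shows that $K_m=\sum_i f_i(x)\,f_i'(y)$ for
two bases of $\HH_m$ dual to each other under \eqref{form}. The first
statement follows. Write $K_k=\sum_j h_j(x)\,h_j'(y)$ in the same way.
Then both sides of \eqref{adj} are equal to
$\sum_{i,j}\langle f_i,R\,h_j'\rangle\,h_j(x)\,f_i'(y)$.
\end{proof}

\subsection{Main result}
\label{main}

The series below is antisymmetric in $w_1\lcd w_r$. So we can define
operators $R_a$ on $\HH$, for all strict $a$ of length $r$, by
\begin{equation}
\label{ra}
g(w_1)\cdots g(w_r)\,\pi(w_1)\cdots\pi(w_r)=
\sum_a A_a(w_1\lcd w_r)\,R_a\,.
\end{equation}
Explicitly, with $g_n=0$ for $n<0$ and with $c$ running over the strict
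sequences of length $r$,
\begin{equation}
\label{radet}
R_a=\sum_c\,\det\bigl[\,g_{\,a_i-c_j}\bigr]_{i,j=1}^r\,\pi_c\,.
\end{equation}
The operator $R_a$ raises the fermionic degree by $r$ and the degree by
$|a|$. Now put
\begin{align}
\label{bk}
B^{(k)}&=\sum_{\ell(\la)=k}t^{|\la|}\,Q_\la(b)\,P_\la(b)^\ast,
\\[2pt]
\label{fr}
F^{(r)}&=\sum_{a_1>\ldots>a_r\ge0}t^{|a|}\,R_a\,R_a^\ast
\end{align}
for $k,r\ge0$, so that $B^{(0)}=F^{(0)}=1$. Only finitely many summands
act non-trivially on any given element of $\HH$. These operators preserve
both degrees, and they are visibly self-adjoint. On $\HH_m$ we collect
them into the series
$$
B(u)=\sum_{k=0}^\infty\frac{B^{(k)}}{(u\,t^m;t)_k}
\qquad\text{and}\qquad
F(v)=\sum_{r=0}^m v^r F^{(r)}.
$$

\begin{teo}
Let $\La=(a\,;\la)$ be any superpartition of fermionic degree $m$, with
the set $S$ of circled rows. In the notation \eqref{xi}, for any
$N\ge m+\ell(\la)$ we have
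\begin{align}
\label{beig}
B(u)\,\PP_\La&=
\prod_{\substack{1\le i\le N\\ i\notin S}}(\xi_i-u)\,
\prod_{i=m+1}^N(t^{\,1-i}-u)^{-1}\cdot\PP_\La\,,
\\[2pt]
\label{feig}
F(v)\,\PP_\La&=\prod_{i\in S}\,(1+v\,t^{\,m-1}\xi_i)\cdot\PP_\La\,.
\end{align}
In particular, all the operators $B^{(k)}$ and $F^{(r)}$ commute with each
other.
\end{teo}

The monomial $\xi_i$ determines both $i$ and $\nu_i$. Hence \eqref{feig}
and \eqref{beig} together determine $\La$, and the joint spectrum of our
operators is simple. So the hierarchy is complete: on each homogeneous
component of $\HH_m$ every operator diagonal in the basis $\PP_\La$ is a
polynomial in the $B^{(k)}$ and $F^{(r)}$. For instance, the two series of
\cite{BDLM}, whose eigenvalues depend respectively on $\nu$ and on
$\nu^{\,\circ}$, become up to normalisation
$$
B(u)\,F(-\,t^{\,1-m}u^{-1})
\qquad\text{and}\qquad
B(u)\,F(-\,q\,t^{\,1-m}u^{-1})\,.
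$$

As an example take $\La=(0\,;1)$. Here $S=\{2\}$ and
$\PP_\La=b_1\pi_0=p_1\pi_0-\pi_1$. We have
$b_1^\ast\,\PP_\La=(1-qt)(1-t)^{-1}\pi_0$, so that
$B^{(1)}\PP_\La=(qt-1)\,\PP_\La$. Further, $R_0^\ast\,\PP_\La=p_1$ and
$R_1^\ast\,\PP_\La=-\tau$, while $R_1(1)=\tau\,\pi_1+(1-\tau)\,p_1\pi_0$.
Hence $F^{(1)}\PP_\La=\tau\,\PP_\La$. Both values agree with the theorem.

\subsection{Jack limit}

Fix $\al>0$ and put $t=e^{\ep}$, $q=e^{\al\ep}$. On each homogeneous
component the form \eqref{form} is analytic and positive definite near
$\ep=0$. The $\PP_\La$ are obtained from the $M_\La$ by
orthogonalisation, so they are analytic at $\ep=0$ too. Their values
$\PP^{(\al)}_\La$ at $\ep=0$ are the \emph{Jack functions in superspace}
\cite{DLM2}. At this point $p_n^\ast=\al\,n\,\dd/\dd p_n$ and
$\pi_n^\ast=\dd/\dd\pi_n$.

Let $Z=[Z_{ij}]_{i,j\ge0}$ be a matrix whose entries depend on the $b_n$
and $b_n^\ast$, regarded as commuting symbols. Put
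$$
\Gamma_r(Z)=\sum_{a,c}\,
{:}\det\bigl[Z_{a_ic_j}\bigr]_{i,j=1}^r\,\pi_a\,\pi_c^\ast\,{:}
$$
where $a$ and $c$ run over the strict sequences of length $r$. The colons
mean that in every monomial the $b_n$ are placed to the left of $\pi_a$
and the $b_n^\ast$ to the right of $\pi_c^\ast$. Introduce the \emph{Lax
matrix}
$$
L=\begin{bmatrix}
0&b_1&b_2&\cdots\\
b_1^\ast&\al+1&b_1&\cdots\\
b_2^\ast&b_1^\ast&2(\al+1)&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{bmatrix}.
$$
Let $d_\la$ be the product of the factorials of the multiplicities of the
parts of $\la$, and let $(w)_k=w(w+1)\cdots(w+k-1)$.

\begin{cor}
With the notation of the theorem, $\PP^{(\al)}_\La$ is an eigenvector of
\begin{equation}
\label{jack}
\sum_{k=0}^\infty\frac{(-1)^k}{(w+m)_k}
\sum_{\ell(\la)=k}d_\la\,M_\la(b)\,M_\la(b)^\ast
\qquad\text{and}\qquad
\sum_{r=0}^m w^{\,m-r}\,\Gamma_r(L)\,.
\end{equation}
The eigenvalues are respectively
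$$
\prod_{\substack{1\le i\le N\\ i\notin S}}(w+i-1-\al\,\nu_i)
\prod_{i=m+1}^N(w+i-1)^{-1}
\qquad\text{and}\qquad
\prod_{i\in S}\,(w+m-i+\al\,\nu_i)\,.
$$
\end{cor}

\begin{proof}
Put $u=t^{w}$ in \eqref{beig} and let $\ep\to0$. Then $P_\la\to M_\la$.
For $\ell(\la)=k$ we also have $\ep^{-k}Q_\la\to d_\la M_\la$ and
$\ep^{-k}(u\,t^m;t)_k\to(-1)^k(w+m)_k$. This gives the first statement.

By \eqref{radet} and the Cauchy--Binet formula, $F^{(r)}=\Gamma_r(Z)$
where
$$
Z_{ij}=\sum_n t^n\,g_{n-i}\,g_{n-j}^\ast\,.
$$
Let $D$ be the diagonal matrix with the entries $D_{ii}=q^{-i}$. Then
$\Gamma_k(D)$ is the identity operator on $\HH_k$. For any matrix $X$ we
can write
$$
\Gamma_m(X)=\frac1{m!}\sum_{i_1\lcd i_m}\ \sum_{j_1\lcd j_m}
{:}\,X_{i_1j_1}\cdots X_{i_mj_m}\,
\pi_{i_1}\cdots\pi_{i_m}\,\pi_{j_m}^\ast\cdots\pi_{j_1}^\ast\,{:}\ .
$$
Take $X=D+vZ$, expand the product, and move the factors coming from $D$ to
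the innermost positions. We get $\Gamma_m(D+vZ)=F(v)$ on $\HH_m$.

Now put $v=-t^w$. Since $g_n=\ep\,b_n+O(\ep^2)$ for $n\ge1$, we have
$$
D+vZ=-\,\ep\,(w+L)+O(\ep^2)\,.
$$
Therefore $(-\ep)^{-m}F(v)$ tends to $\Gamma_m(w+L)$. By the same
expansion at $q=1$, this is the second operator in \eqref{jack}. Its
eigenvalue is the limit of
$(-\ep)^{-m}\prod_{i\in S}(1-t^{\,w+m-i}q^{\,\nu_i})$.
\end{proof}

For $m=1$ one can substitute \eqref{bn} into $\Gamma_1(L)$. The result is
the matrix $L$ with $p_n$, $p_n^\ast$ and $\al-1$ in place of $b_n$,
$b_n^\ast$ and $\al+1$. This is the Lax operator of \cite{NS3}.

\subsection{Reduction of the proof}
\label{reduction}

We first list the standard properties of the operators \eqref{hecke} and
\eqref{cher} that will be used; see for instance \cite{BF,Ma,M2}. The
$T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. The operator
$T_i$ commutes with multiplication by any function symmetric in
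$x_i,x_{i+1}$, and multiplies such a function by $t$. We have
$\om\,T_{i+1}=T_i\,\om$ for $i\le N-2$. The $Y_i$ commute with each other,
and
\begin{equation}
\label{tyt}
Y_i=\tau\,T_i\,Y_{i+1}\,T_i\,.
\end{equation}
Further, $T_i$ commutes with $Y_j$ for $j\neq i,i+1$ and with the
symmetric polynomials in $Y_i,Y_{i+1}$. A polynomial $f$ satisfies
$T_if=-f$ for all $i<m$ if and only if it is the product of
$\De_t(x_1\lcd x_m)$ and a polynomial symmetric in $x_1\lcd x_m$.

Order the monomials $x^\eta$ of a given degree as follows: compare
lexicographically the decreasing rearrangements of the exponents $\eta$,
and in the case of a tie the exponents themselves. Then
\begin{equation}
\label{triang}
Y_i\,x^\eta=q^{\,\eta_i}\,t^{-l_i}\,x^\eta+\text{lower monomials}
\end{equation}
where
$$
l_i=\#\{j<i\mid\eta_j\ge\eta_i\}+\#\{j>i\mid\eta_j>\eta_i\}\,.
$$

Put $\Tt_i=-\,t\,T_i^{-1}$. Define $T_\sigma$ and $\Tt_\sigma$ by using
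any reduced decomposition of a permutation $\sigma$. For the symmetric
group acting on any block $z$ of consecutive variables, we have
\begin{align}
\label{uplus}
U^+&=\sum_\sigma T_\sigma=
\sum_\sigma\,\sigma\circ\prod_{i<j}\frac{z_i-t\,z_j}{z_i-z_j}\,,
\\
\label{uminus}
U^-&=\sum_\sigma\Tt_\sigma=
E(z)\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma\,.
\end{align}
Here $U^-T_i=-\,U^-$ for every generator of the block. If the block has
$k$ variables then $U^+(1)=[k]!$, and the alternating sum of all
permutations of $\De_t(z)$ equals $[k]!\,\De(z)$.

Now fix $N\ge m$ and set $x_{N+1}=x_{N+2}=\ldots=0$. Write
$$
E_m=E(x_1\lcd x_m)
\qquad\text{and}\qquad
\Kt=E_m\,K_m\,.
$$
The space $E_m\HH_{m,N}$ consists of the polynomials $f$ with $T_if=-f$
for $i<m$ and $T_if=tf$ for $i>m$. So it is preserved by the operators
\eqref{two}. In Section~\ref{ident} we prove the two identities
\begin{align}
\label{first}
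\prod_{j=m+1}^N\frac{Y_j-u}{t^{\,1-j}-u}\ \Kt&=
\Kt\,\sum_\la\frac{t^{|\la|}\,Q_\la(x_{>m})\,P_\la(y_{>m})}
{(u\,t^m;t)_{\ell(\la)}}\,,
\\[4pt]
\label{second}
e_r(Y_1\lcd Y_m)\,\Kt&=
t^{\,r(1-m)}\,E_m\sum_{a_1>\ldots>a_r\ge0}
t^{|a|}\,(R_a)_x\,(R_a)_y\,K_{m-r}
\end{align}
for $r=1\lcd m$. Here $e_r$ is the elementary symmetric polynomial. Let us
deduce the theorem from them.

By the lemma, the right hand sides are $E_m\,B(u)_xK_m$ and
$t^{\,r(1-m)}E_m\,F^{(r)}_xK_m$. Consider the map from $\HH_m$ to
$E_m\HH_{m,N}$ which restricts a function to $N$ variables and multiplies
it by $E_m$. By the lemma again, this map intertwines $B(u)$ and $F(v)$
respectively with
\begin{equation}
\label{finite}
\prod_{j=m+1}^N\frac{Y_j-u}{t^{\,1-j}-u}
\qquad\text{and}\qquad
\prod_{i=1}^m\,(1+v\,t^{\,m-1}Y_i)\,.
\end{equation}
On any given homogeneous component the map is bijective for large $N$. We
take such an $N$; the right hand side of \eqref{beig} does not depend on
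this choice.

The image of $M_\La$ is the product of $\De_t(x_1\lcd x_m)$, of the Schur
polynomial $A_a/\De$ in $x_1\lcd x_m$, and of $M_\la(x_{>m})$. In every
monomial of this product the exponents of $x_1\lcd x_m$, when put in
decreasing order, are dominated by $a$. Hence the highest monomial is
$x^\eta$ with
\begin{equation}
\label{eta}
\eta=(a_1\lcd a_m,\la_1\lcd\la_{N-m})\,,
\end{equation}
and its coefficient is $t^{\,m(m-1)/2}$. These highest monomials are
ordered according to the total order of Subsection~\ref{monom}. For the
exponent \eqref{eta} the numbers $l_i+1$ form a permutation of $1\lcd N$
such that $\nu_{l_i+1}=\eta_i$. For $i\le m$ they are exactly the circled
rows. So by \eqref{triang} and \eqref{finite} the operators $B(u)$ and
$F(v)$ are triangular in the basis $M_\La$ relative to the total order.
Their diagonal entries are the scalars in \eqref{beig} and \eqref{feig}.

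The total order refines the dominance order. Therefore our operators are
also triangular in the basis $\PP_\La$, with the same diagonal entries.
But they are self-adjoint and this basis is orthogonal, so they are
diagonal. It remains to prove \eqref{first} and \eqref{second}.

%=====================================================================
\section{Hecke algebra identities}
\label{ident}

\subsection{Crossing a fermionic block}
\label{crossing}

Both identities follow from one fact, which we prove in
Subsection~\ref{proofprop}.

\begin{pro}
For any polynomial $h$ in one variable of degree at most $r$,
\begin{equation}
\label{cross}
T_r\cdots T_1\bigl(\,h(x_1)\,\De_t(x_2\lcd x_{r+1})\bigr)=
t^r\,h(\tau\,x_{r+1})\,\De_t(x_1\lcd x_r)\,.
\end{equation}
\end{pro}

The coefficients of $h$ may depend on other variables. We will also use
\eqref{cross} in the equivalent form
\begin{equation}
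\label{crossinv}
T_1^{-1}\cdots T_r^{-1}\bigl(\,h(x_{r+1})\,\De_t(x_1\lcd x_r)\bigr)=
\tau^r\,h(t\,x_1)\,\De_t(x_2\lcd x_{r+1})\,.
\end{equation}
In the next two subsections we put
$$
h(x)=\prod_{l=1}^m(1-x\,y_l/q)
\qquad\text{and}\qquad
\psi(x)=\prod_{l>m}\frac{1-x\,y_l}{1-t\,x\,y_l}\,.
$$
By the Cauchy determinant formula,
\begin{equation}
\label{kt}
\Kt=q^{-m(m-1)/2}\,\De(y_1\lcd y_m)\,
\frac{\De_t(x_1\lcd x_m)}{h(x_1)\cdots h(x_m)}\ \Pi\,.
\end{equation}
The series $\Pi$ is symmetric in $x_1\lcd x_N$. Replacing $x_i$ by
$q\,x_i$ multiplies it by
\begin{equation}
\label{shift}
\prod_{l\ge1}\frac{1-x_i\,y_l}{1-t\,x_i\,y_l}=
\frac{h(q\,x_i)}{h(q\,t\,x_i)}\,\psi(x_i)\,.
\end{equation}

\subsection{Getting the first identity}

Put $n=N-m$. We may assume that $n\ge1$. By \eqref{kt} the series $\Kt$ is
the product of $h(x_{m+1})\,\De_t(x_1\lcd x_m)$ and a series symmetric in
$x_1\lcd x_{m+1}$. Apply \eqref{crossinv} with $r=m$, and then apply
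$\om$. Apart from the factor $\tau^m$, the crossing contributes
$h(q\,t\,x_N)/h(q\,x_N)$. This cancels the ratio in \eqref{shift}, and we
get
\begin{equation}
\label{step}
\om\,T_1^{-1}\cdots T_m^{-1}\,\Kt=\tau^m\,\psi(x_N)\,\Kt\,.
\end{equation}

Next we claim that for $j=m+1\lcd N$
\begin{equation}
\label{yj}
Y_j\bigl(\,\psi(x_{j+1})\cdots\psi(x_N)\,\Kt\,\bigr)=
\tau^{\,j-1}\,\psi(x_j)\cdots\psi(x_N)\,\Kt\,.
\end{equation}
Indeed, the operators $T_1^{-1}\lcd T_{j-1}^{-1}$ in \eqref{cher} commute
with the factors $\psi$ at the left hand side. Those with indices greater
than $m$ act first, and each multiplies $\Kt$ by $\tau$. Then we apply
\eqref{step}, where $\om$ also lowers the indices of $x_{j+1}\lcd x_N$ by
one. The result is symmetric in $x_j\lcd x_N$, so $T_j\cdots T_{N-1}$
multiplies it by $t^{N-j}$. This proves \eqref{yj}. By iterating,
\begin{equation}
\label{top}
Y_{N-r+1}\cdots Y_N\,\Kt=
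\tau^{\,r(N-r)+r(r-1)/2}\,\psi(x_{N-r+1})\cdots\psi(x_N)\,\Kt\,.
\end{equation}

For a subset $J$ of $\{m+1\lcd N\}$ let $Y_J$ be the product of the $Y_j$
with $j\in J$. Suppose that $i\in J$ while $i+1\notin J$ and $i<N$. Then
\eqref{tyt} and $T_i\Kt=t\Kt$ give $Y_J\Kt=T_i\,Y_{s_i(J)}\Kt$. Hence
$$
e_r(Y_{m+1}\lcd Y_N)\,\Kt=
\sum_\sigma T_\sigma\,Y_{N-r+1}\cdots Y_N\,\Kt
$$
where $\sigma$ runs over the shortest coset representatives of
$\mathfrak S_n/(\mathfrak S_{n-r}\times\mathfrak S_r)$ for the bosonic
variables. The series \eqref{top} is invariant under this subgroup. So the
sum acts on it as $U^+/([r]!\,[n-r]!)$. By \eqref{uplus} we obtain
\begin{equation}
\label{er}
e_r(Y_{m+1}\lcd Y_N)\,\Kt=\tau^{\,mr+r(r-1)/2}\,\Kt\,
\sum_{|J|=r}\ \prod_{j\in J,\ i\notin J}
\frac{x_j-\tau\,x_i}{x_j-x_i}\ \prod_{j\in J}\psi(x_j)\,.
\end{equation}
Here all the indices belong to $\{m+1\lcd N\}$. Thus the fermionic
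variables have dropped out of the sum, and we are left with the symbol of
an ordinary Macdonald operator. It was computed in \cite{NS2}; here is a
short derivation.

By the Cauchy identity [III.4.4],
$$
\prod_{j\in J}\psi(x_j)=
\sum_{\ell(\la)\le r}t^{|\la|}\,P_\la(x_J)\,Q_\la(y_{>m})\,.
$$
Let $\ell(\la)=k\le r$. In the symmetrisation formula [III.2.1] for
$P_\la(x_{>m})$, sum first over the permutations of the first $r$ and of
the last $n-r$ variables. This gives
$$
\sum_{|J|=r}\ \prod_{j\in J,\ i\notin J}
\frac{x_j-\tau\,x_i}{x_j-x_i}\ P_\la(x_J)=
\gauss{n-k}{r-k}P_\la(x_{>m})
$$
with the Gaussian binomial coefficient in the base $\tau$. By the Gaussian
binomial theorem,
$$
\sum_{r=k}^n(-u)^{n-r}\,\tau^{\,mr+r(r-1)/2}\gauss{n-k}{r-k}=
\prod_{i=0}^{k-1}\tau^{\,m+i}\ \prod_{i=k}^{n-1}(\tau^{\,m+i}-u)\,.
$$
Dividing the right hand side by the product of $\tau^{\,m+i}-u$ over
$i=0\lcd n-1$ leaves $1/(u\,t^m;t)_k$. So by multiplying \eqref{er} by
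$(-u)^{n-r}$ and summing over $r$ we arrive at \eqref{first}. The terms of
\eqref{first} with $\ell(\la)>n$ vanish.

\subsection{Getting the second identity}

Now let $J$ be a subset of $\{1\lcd m\}$. Suppose that $i\in J$ while
$i+1\notin J$ and $i<m$. Then \eqref{tyt} and $T_i\Kt=-\Kt$ give
$Y_{s_i(J)}\Kt=\Tt_i\,Y_J\Kt$. Moreover, $\Tt_i$ multiplies
$Y_1\cdots Y_r\Kt$ by $t$ for all $i<m$ with $i\neq r$. Arguing as before,
\begin{equation}
\label{erf}
e_r(Y_1\lcd Y_m)\,\Kt=\frac1{[r]!\,[m-r]!}\ U^-\,Y_1\cdots Y_r\,\Kt
\end{equation}
where $U^-$ is taken for the block $x_1\lcd x_m$.

Put $C_j=T_{j+r-1}\cdots T_{j+1}\,T_j$. We have
\begin{equation}
\label{yprod}
Y_1\cdots Y_r=t^{\,r(r+1)/2-rN}\,C_1\,C_2\cdots C_{N-r}\,\om^r.
\end{equation}
For $r=1$ this is the definition \eqref{cher}. To pass from $r$ to $r+1$,
multiply by $Y_{r+1}$ on the left. The factor $T_1^{-1}\cdots T_r^{-1}$
cancels $C_1$, and $\om\,C_j=C_{j-1}\,\om$ for $j\ge2$. Finally, in
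$T_{r+1}\cdots T_{N-1}\,C_1\cdots C_{N-r-1}$ each $T_{j+r}$ commutes with
$C_1\lcd C_{j-1}$ and can be moved next to $C_j$.

Let us compute $\om^r\Kt$. Write $z=(x_{N-r+1}\lcd x_N)$ and
$x'=(x_1\lcd x_{m-r})$. The operator $\om^r$ substitutes the list
$(q\,z,x')$ for $(x_1\lcd x_m)$. Under this substitution
$\De_t(x_1\lcd x_m)$ turns into
$$
q^{\,r(r-1)/2}\,\De_t(z)\,\De_t(x')\,
\prod_{i=1}^r\,\prod_{j=1}^{m-r}(q\,t\,z_i-x_j)\,.
$$
Let $\zeta$ be the list $(t\,z,\,x'/q)$ of $m$ variables. The last
displayed expression equals
$$
q^{\,m(m-1)/2}\,\tau^{\,r(r-1)/2}\,E(z)\,E(x')\,\De(\zeta)\,.
$$
By \eqref{shift} the denominator $h(q\,z_i)$ coming from \eqref{kt} gets
replaced by $h(q\,t\,z_i)$. Using the Cauchy determinant formula once
more, we find that
$$
\om^r\Kt=\tau^{\,r(r-1)/2}\,E(z)\,E(x')\,
\det\Bigl[\,\frac1{1-\zeta_i\,y_l}\,\Bigr]_{i,l=1}^m\,
\psi(z_1)\cdots\psi(z_r)\ \Pi\,.
$$
Expand this determinant in its first $r$ rows, and compare with
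\eqref{laplace} and \eqref{gmult} in the variables $y$. The product of the
determinant, of the factors $\psi$ and of $\Pi$ is then seen to be the
result of applying
$g(tz_1)\cdots g(tz_r)\,\pi(tz_1)\cdots\pi(tz_r)$ to $K_{m-r}$ in the
variables $y$. By \eqref{ra},
\begin{equation}
\label{omk}
\om^r\Kt=\tau^{\,r(r-1)/2}\,E(z)\,E(x')\,
\sum_a t^{|a|}\,A_a(z)\,(R_a)_y\,K_{m-r}\,.
\end{equation}

We will now show that for any $f\in\HH_{m-r}$ restricted to $N$ variables,
\begin{equation}
\label{xside}
U^-\,C_1\cdots C_{N-r}\bigl(\,E(z)\,A_a(z)\,E(x')\,f\,\bigr)=
[r]!\,[m-r]!\ t^{\,r(N-m)}\,E_m\,R_af\,.
\end{equation}
Then \eqref{second} will follow from \eqref{erf}, \eqref{yprod} and
\eqref{omk}, because the exponents of $t$ add up to
$$
r(r+1)/2-rN-r(r-1)/2+r(N-m)=r(1-m)\,.
$$

By linearity we may assume that $f$ is the product of an antisymmetric
polynomial in $x'$ and a polynomial symmetric in all $x_1\lcd x_N$. Then
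$E(x')\,f$ commutes with $C_{m-r+1}\lcd C_{N-r}$. Multiply \eqref{xside}
by $A_a(w_1\lcd w_r)$ and sum over $a$. This replaces $E(z)\,A_a(z)$ by
$$
\Phi(z)=E(z)\,\det\Bigl[\,\frac1{1-z_iw_j}\,\Bigr]_{i,j=1}^r=
\frac{\De(w_1\lcd w_r)\,\De_t(z)}{\kappa(z_1)\cdots\kappa(z_r)}
$$
where $\kappa(x)=(1-x\,w_1)\cdots(1-x\,w_r)$. The series
$\Phi(x_{j+1}\lcd x_{j+r})$ is the product of
$\kappa(x_j)\,\De_t(x_{j+1}\lcd x_{j+r})$ and a series symmetric in
$x_j\lcd x_{j+r}$. Hence by \eqref{cross}
$$
C_j\,\Phi(x_{j+1}\lcd x_{j+r})=
t^r\,\frac{\kappa(\tau\,x_{j+r})}{\kappa(x_{j+r})}\,
\Phi(x_j\lcd x_{j+r-1})\,.
$$
The new ratio commutes with $C_1\lcd C_{j-1}$. Therefore
$$
C_{m-r+1}\cdots C_{N-r}\,\Phi(z)=
t^{\,r(N-m)}\,\Phi(x'')\prod_{j=m+1}^N\frac{\kappa(\tau\,x_j)}{\kappa(x_j)}
$$
where $x''=(x_{m-r+1}\lcd x_m)$. By \eqref{gmult} the last product is the
action of $g(w_1)\cdots g(w_r)$ on $\HH_m$.

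The remaining operator $C_1\cdots C_{m-r}$ is a product of $r(m-r)$
generators $T_i$ with $i<m$. So $U^-$ absorbs it with the sign
$(-1)^{r(m-r)}$. Now apply \eqref{uminus} to $\Phi(x'')\,E(x')\,f$. The
alternating sums over the permutations of $x'$ and of $x''$ replace
$E(x')$ and $E(x'')$ by $[m-r]!$ and $[r]!$ respectively. What is left is
$E_m$ times the alternating sum over the ways to choose $x''$ among
$x_1\lcd x_m$. Together with the sign $(-1)^{r(m-r)}$, which accounts for
listing $x''$ before $x'$, this sum is the right hand side of
\eqref{laplace}. In view of \eqref{ra} we get \eqref{xside}.

\subsection{Proof of the proposition}
\label{proofprop}

Put $f_e=x_{r+1}^{\,e}\,\De_t(x_1\lcd x_r)$ and
$D^\pm=T_1^{\pm1}\cdots T_r^{\pm1}$. By \eqref{crossinv} and linearity it
is enough to prove that
\begin{equation}
\label{goal}
D^-f_e=t^{\,e-r}\,x_1^e\,\De_t(x_2\lcd x_{r+1})
\quad\text{for}\quad e=0\lcd r\,.
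\end{equation}

The braid relations give $T_{i+1}D^\pm=D^\pm\,T_i$ for $i<r$. So each of
$T_2\lcd T_r$ acts on $D^\pm f_e$ as $-1$, and $D^\pm f_e$ is divisible by
$\De_t(x_2\lcd x_{r+1})$.

First suppose that $e<r$. Then $f_e$ has degree at most $r-1$ in every
variable. By \eqref{hecke} the operators $T_i^{\pm1}$ preserve this
property. But $\De_t(x_2\lcd x_{r+1})$ already has degree $r-1$ in each of
its variables. Hence the quotient depends on $x_1$ alone. By homogeneity
it is a scalar multiple of $x_1^e$.

Now let $e=r$. We have $T_i\,x_i\,T_i=t\,x_{i+1}$ as operators. Indeed,
both sides commute with the functions symmetric in $x_i,x_{i+1}$, and they
agree on $1$ and on $x_i$. It follows that
$D^-x_{r+1}=\tau^r\,x_1\,D^+$. Hence $D^-f_r=\tau^r\,x_1\,D^+f_{r-1}$, and
the previous case applies. Thus for every $e=0\lcd r$ there is a scalar
$c_e$ such that
$$
D^-f_e=c_e\,x_1^e\,\De_t(x_2\lcd x_{r+1})\,.
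$$

To find $c_e$ take $N=r+1$. Then $Y_{r+1}=\om\,D^-$, so that
$Y_{r+1}f_e=c_e\,q^e f_e$. The highest monomial of $f_e$ has the exponent
$(r-1\lcd1,0,e)$. For this exponent $l_{r+1}=r-e$. By \eqref{triang} we
conclude that $c_e=t^{\,e-r}$. This proves \eqref{goal}, and with it the
proposition and the theorem.

%=====================================================================
\end{document}
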